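\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Sm}{\langle S\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.} \emph{#2}\medskip}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\date{}
\begin{document}
\begin{flushleft}
{\Large
\textbf{Avalanches in sparsely recorded critical neural networks:\newline An exact law and a derivation of the neural exponent 1.3}
}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
Cortical activity comes in avalanches, and simple adaptive networks show how local rewiring could hold it at a critical point. One signature has stayed out of reach of these minimal models. In experiments the mean size of an avalanche grows with its duration with an exponent near $1.3$, while the models give $1.8$ to $2$. Simulations indicate that recording only a few neurons closes this gap, but not why the outcome should be $1.3$. We here derive that number. For a minimal self-organizing network, and for near-critical branching networks in general, we obtain the exact law of avalanches as experiments define them, in the limit of sparse recording. At criticality the law has no free parameter, and every straight-line fit over durations between 2 and 37 bins gives an exponent between $1.24$ and $1.34$. The cause is a sharp inequality: the local size--duration exponent stays below
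\[
\gamma_*=\max_{x>0}\,(1-e^{-x})(1+1/x)=1.2984\ldots
\]
and comes close to it on a broad plateau. The same ceiling holds for any slowly modulated Poisson population with a log-concave rate distribution. We also obtain an explicit crossover of the duration exponent from $2$ to $3/2$, and a parabolic leading term in the curvature of avalanche profiles. The value $1.3$ therefore does not require a separate neural universality class.

\section*{Introduction}

A neural network has to pass activity on without letting it die out or explode. At the border between these failures, avalanches have no typical scale. Their sizes $S$ and durations $T$ then obey
\begin{equation}\label{eq:scaling}
P(S)\sim S^{-\tau},\qquad P(T)\sim T^{-\alpha},\qquad \Sm(T)\sim T^{\gamma},\qquad \gamma=\frac{\alpha-1}{\tau-1},
\end{equation}
where $\gamma$ is also written $1/\sigma\nu z$ \cite{Sethna}.

Building on an earlier spin model \cite{BornholdtRohl}, Rybarsch and Bornholdt \cite{RB} showed by simulation that a Boolean threshold network reaches such a state through correlation-based rewiring. They measured $(\tau,\alpha,\gamma)\approx(1.5,1.9,1.8)$ and proposed the network as a minimal model for a neural universality class. The first two exponents agree with cortical data. The third does not, since the experiment they compare with gives $\gamma=1.3\pm0.05$ \cite{Friedman}. The aim of this paper is to remove that discrepancy by an exact calculation.

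We begin with the measurements and with earlier attempts to explain them. We then define a solvable version of the network and a recording protocol that follows the experiments. Finally we derive the recorded avalanche law, its exponents and profiles, and its response to external drive. All results are analytical.

\subsection*{Avalanche exponents in neuronal systems}
Since the work of Beggs and Plenz \cite{Beggs}, an avalanche has been defined in practice as a run of consecutive time bins that each contain a recorded event. With single-neuron resolution, Friedman et al.\ found the value of $\gamma$ quoted above in cortical cultures. In anaesthetized rats, Fontenele et al.\ found $1.28\pm0.03$ \cite{Fontenele} and Carvalho et al.\ found $1.30\pm0.02$ \cite{Carvalho}. Across preparations $\tau$ and $\alpha$ vary widely, whereas $\gamma$ mostly stays between $1.1$ and $1.3$ (see the survey in \cite{Morrell}). An exponent near $2$ has been recovered after coarse graining in time \cite{Capek}.

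\subsection*{Models for the neural exponents}
Later self-organizing models have not changed the picture. The autonomous rewiring model of Landmann et al.\ gives $\gamma=1.76\pm0.03$ \cite{Landmann}. The solvable growth model of Kossio et al.\ \cite{Kossio} is a branching process, whose exponents are $(3/2,2,2)$.

A second line of work concerns the measurement. Levina and Priesemann described how subsampling changes the size distribution when avalanches are kept intact \cite{Levina}, and simulations show further biases from binning \cite{Neto}. The closest result to ours is that of Carvalho et al.\ \cite{Carvalho}. They simulated networks of the branching class, recorded $10^2$ of $10^5$ neurons, and obtained $\gamma=1.34\pm0.02$. The idea that subsampling and binning reconcile this class with the data is theirs.

A third line treats neurons as independent units with a slowly changing common rate. Avalanche distributions are then mixtures over the rate, as used by Touboul and Destexhe \cite{Touboul} and by Priesemann and Shriki \cite{PS}. Morrell et al.\ \cite{Morrell} simulated such models, found $\gamma$ between $1.1$ and $1.3$, and suggested a nonlinear response of the neurons as the cause. In these models the rate distribution is an input. To our knowledge, no earlier work derives the value $1.3$ or explains why the observed band ends there.

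\subsection*{Revisiting the minimal model of self-organized critical neural networks}
We change two things in the model of \cite{RB}. First, its simulations approach a network with one activating in-link per node. We use an all-or-none form of the correlation rule, for which this end state is easy to prove. Second, and this is the essential point, we observe the network as an experimenter would. Only a small fraction of the nodes is recorded, and an avalanche ends at the first empty bin. A single cascade in the network can then appear as many recorded avalanches.

\section*{Methods}

\subsection*{Adaptive network evolution}
The network has $N$ nodes with states $\sigma_i\in\{0,1\}$ and couplings $J_{ij}\in\{0,\pm1\}$, with $J_{ii}=0$. A \emph{cascade} starts from a single active seed at step $k=0$. Node $i$ is active at step $k+1$ if
\begin{equation}
\sum_j J_{ij}\,\sigma_j(k)>0
\end{equation}
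and it has not yet fired in this cascade. The last condition takes the place of the exhaustion mechanism of \cite{RB}.

\subsection*{Rewiring algorithm}
The following steps are repeated.
\begin{enumerate}
\item Pick a random node $i$, and start one cascade from each of its inputs in turn.
\item Call $i$ \emph{matched} if it has an input, and $\sigma_i(k+1)=\sigma_j(k)$ for every input $j$ throughout these cascades. This is perfect delayed correlation with all inputs.
\item If $i$ is matched, leave it alone. If it has no in-link, give it one with a random source and sign. Otherwise delete one of its in-links at random.
\end{enumerate}
Initially, the signed sets of in-links are independent between nodes, and the law of each is invariant under relabeling the other nodes. The empty network and ordinary random networks are examples.

\subsection*{Avalanche analysis}
We take $N\to\infty$ first. We will see that the number $Z_k$ of active nodes then becomes a Galton--Watson process with $Z_0=1$. To cover other networks as well, we allow any offspring law with mean $m\le1$ and variance $V>0$.

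Each spike is recorded independently with probability $q$. Time is cut into bins of $B$ steps, and the seed has a uniformly random position in its bin. A \emph{recorded avalanche} is a maximal run of non-empty bins. Its duration $T$ is the number of bins, its profile is the list of counts $Y_1,\dots,Y_T$, and its size is $S=\sum_jY_j$.

Under \emph{slow drive}, as in \cite{RB}, cascades are run one at a time and their recorded avalanches are pooled. The frequency $P_q$ of a property is then the expected number of runs per cascade that have it, divided by the expected number of all runs. Under \emph{continuous drive}, a Poisson number of extra spikes with fixed mean $h$ arrives at every step, and runs are counted in the stationary state.

Put $\eps=qB$. The \emph{sparse limit} is
\begin{equation}\label{eq:limit}
qB^2\to0,\qquad \frac{2(1-m)}{V\eps}\to b\in[0,\infty).
\end{equation}
The offspring law may vary in this limit, provided that its third moment stays bounded and its variance has a positive limit, again called $V$. The number $b$ measures the distance to criticality. We set $\theta=0$ for slow drive. For continuous drive we set $\theta=2h/V$ and require $b>0$. Throughout,
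\[
c=2+b,\qquad v=v(x)=1-e^{-x},\qquad g=g(x)=x/v .
\]
A Poisson count of mean $x$ is non-zero with probability $v$, and in that case has mean $g$. The function $g$ is increasing, and $x\le g\le x+1$. The letter $C$ denotes constants that may change from line to line.

As the local size--duration exponent we use
\begin{equation}\label{eq:gamma}
\gamma(t)=t\,\frac{\Sm(t)-\Sm(t-1)}{\Sm(t)},\qquad t\ge2,
\end{equation}
the discrete form of $d\ln\Sm/d\ln t$. Its relation to fitted slopes is given below.

\section*{Results}

\subsection*{Adaptive network evolution}

\result{1}{Let $k_{\max}$ be the largest initial in-degree. After an expected number $O(N(k_{\max}+\ln N))$ of rewiring steps, every node has exactly one in-link, which is activating. The sources are independent and uniform. As $N\to\infty$, the cascades from any fixed number of random seeds converge to independent Galton--Watson processes with Poisson offspring and $m=V=1$.}

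\pf Suppose that $i$ is matched and its input $j$ is the seed. Then $\sigma_i(1)=1$, which forces $J_{ij}=1$. A second input would be silent at step $0$, so there is none. Conversely, a node with a single activating input is matched. Each node therefore evolves on its own and treats all other nodes alike, which gives the final law.

A node is matched after at most $k_{\max}+2\xi$ selections, where $\xi$ is geometric with parameter $1/2$. The largest of $N$ such variables has mean $O(\ln N)$, and selecting every node $n$ times takes $O(N(n+\ln N))$ steps on average. Finally, when a bounded number of nodes has been explored, each remaining node is a child of the current one independently with probability $1/(N-O(1))$. This gives the Poisson limit. \epf

This step is elementary, and the rest of the paper uses only its conclusion. With all nodes observed, the evolved network has the classical exponents $(3/2,2,2)$, close to the fits of \cite{RB}.

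\subsection*{Avalanche properties}

\result{2}{Let $\rho(x)=x^{\theta-1}e^{-bx}$ and $\mathcal N=\int_0^\infty\rho\,e^{-x}v\,dx$. In the sparse limit, for all $t\ge1$ and $y_1,\dots,y_t\ge1$,
\begin{equation}\label{eq:law}
P_q(T=t,\,Y_1=y_1,\dots,Y_t=y_t)\to\frac1{\mathcal N}\int_0^\infty\rho(x)\,e^{-2x}\prod_{j=1}^t\frac{e^{-x}x^{y_j}}{y_j!}\,dx .
\end{equation}
The mean size at given duration converges as well, to
\begin{equation}\label{eq:mean}
\Sm(t)=t\,\E_t[g],\qquad\text{where}\quad
\E_t[F]=\frac{\int_0^\infty F\,\rho\,e^{-2x}v^t\,dx}{\int_0^\infty\rho\,e^{-2x}v^t\,dx}.
\end{equation}}

Equation \eqref{eq:law} is a rate mixture of the kind used in \cite{Touboul,PS}. Here the network itself determines the weight $\rho$.

\medskip
\pf We first find how much time a cascade spends at each level of activity. The answer is classical for $m=1$ \cite{KNS}, and we derive the form we need. Let
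\[
G(n)=\sum_{k\ge0}P(Z_k=n),\qquad \nu_\eps=\sum_{n\ge1}\eps n\,G(n)\,\delta_{\eps n},\qquad L_\eps(u)=\int e^{-ux}\nu_\eps(dx).
\]
For $u>0$ define $u'$ by $\E\,e^{-\eps uZ_1}=e^{-\eps u'}$. A cumulant expansion gives $u-u'=\frac12V\eps\,u(u+b)+o(\eps)$. Since the cascade dies out, telescoping gives
\[
1-e^{-\eps u}=\sum_k\E\big[e^{-\eps uZ_{k+1}}-e^{-\eps uZ_k}\big]
=\sum_{n}G(n)\big(e^{-\eps u'n}-e^{-\eps un}\big)=\int_{u'}^uL_\eps(s)\,ds .
\]
As $L_\eps$ is decreasing, $L_\eps(u)\le(1-e^{-\eps u})/(u-u')\le L_\eps(u')$. The middle term tends to $2/(V(u+b))$ and $u'\to u$. Hence $L_\eps(u)\to2/(V(u+b))$ for every $u>0$.

By the continuity theorem for Laplace transforms, $e^{-x/2}\nu_\eps$ converges weakly to $(2/V)e^{-(b+1/2)x}dx$. Therefore
\begin{equation}\label{eq:sum}
\sum_{n\ge1}G(n)F_\eps(\eps n)\to\frac2V\int_0^\infty F(x)\,e^{-bx}\,\frac{dx}x
\end{equation}
whenever $|F_\eps(x)|\le Cxe^{-x/2}$ and $F_\eps(x_\eps)\to F(x)$ for all $x_\eps\to x>0$.

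Now consider slow drive. Every run is preceded by an empty bin. Suppose that $n$ nodes are active at the first step of a bin, and put $x=\eps n$. Let $F_\eps(x)$ be the probability that this bin and the next $t+1$ bins have counts $(0,y_1,\dots,y_t,0)$. During these $(t+2)B$ steps, $\eps Z$ has mean $x(1-O(\eps B))$ and variance $O(\eps Bx)$, and $\eps B\to0$. The $t+2$ counts therefore converge to independent Poisson variables of mean $x$, with bounded second moments. This identifies the limit $F$. It does the same for the probability of duration $t$, with or without the weight $S$.

For the bound on $F_\eps$, let $Q$ be the number of spikes in the first bin that belong to the family of one of the $n$ nodes. Then $\E Q=B(1+o(1))$ and $\E Q^2=O(B^3)$. This family goes unrecorded in the first bin with probability $\pi=\E(1-q)^Q=1-\eps(1+o(1))$. The families are independent. On the event that the first bin is empty, the expected number of spikes recorded in the next $t$ bins is thus at most
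\[
n\,t\eps\,\pi^{n-1}\le Cxe^{-x/2}.
\]
This bounds all the functions just considered.

Each step is the first of its bin with probability $1/B$. So the expected number of runs with the given profile is $B^{-1}\sum_nG(n)F_\eps(\eps n)$, apart from runs whose preceding bin begins before the seed. These contribute at most $(t+1)\eps=o(1/B)$, also when weighted by $S$. The same argument for an empty bin followed by a non-empty one counts all runs, with $F=e^{-x}v$. Taking ratios in \eqref{eq:sum} proves the case $\theta=0$.

Under continuous drive, the stationary activity $Z$ satisfies
\[
-\ln\E\,e^{-u\eps Z}=h\sum_nG(n)(1-e^{-u\eps n})=h\int_0^uL_\eps(s)\,ds\to\theta\ln(1+u/b),
\]
because $L_\eps(0)=\eps/(1-m)$ is bounded. Thus $\eps Z$ converges to the Gamma law with density proportional to $\rho$. Arrivals during $t+2$ bins change $\eps Z$ by $O(\eps B)$ in mean. The conditional probabilities and size-weighted expectations therefore keep the same limits and remain bounded. Averaging over the Gamma law completes the proof. \epf

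For the evolved network $b=\theta=0$, and no parameter is left. Frullani's integral gives $\mathcal N=\ln2$. Together with $\int_0^\infty e^{-2x}v^{t-1}dx=1/(t(t+1))$ it also gives
\begin{equation}\label{eq:critical}
P(T=t)=\frac{I_t}{\ln2},\qquad \Sm(t)=\frac1{(t+1)I_t},\qquad I_t=\sum_{k=0}^t(-1)^{k+1}\binom tk\ln(k+2).
\end{equation}
For example, $I_1=\ln\frac32$, $I_2=\ln\frac98$ and $I_3=\ln\frac{135}{128}$. For $t=2,\dots,6$ the mean sizes are $2.830$, $4.695$, $6.773$, $9.027$ and $11.432$. The log--log slopes between these points are
\begin{equation}\label{eq:slopes}
1.249,\qquad1.274,\qquad1.287,\qquad1.295 .
\end{equation}

\subsection*{The size--duration exponent}
We now show why these slopes level off near $1.3$. Let
\[
\Phi(x)=(1-e^{-x})(1+1/x).
\]
Its derivative has the sign of $1+x+x^2-e^x$. It is therefore maximal at the positive root $x_*=1.7932\ldots$ of $e^x=1+x+x^2$, where it equals $\gamma_*=1.2984\ldots$

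\result{3}{(A) Let $\rho$ be any rate density for which $x\rho(x)$ is bounded and log-concave, and define $\Sm$ by \eqref{eq:mean}. Then for all $t\ge1$,
\[
\gamma(t+1)\le\E_t[\Phi]<\gamma_* .
\]
(B) Under slow drive, for every $b\ge0$, we have $\gamma(t+1)\ge1.25$ whenever $3c\le t\le18c$. Any least-squares line for $\ln\Sm$ against $\ln T$ that uses durations in $[3c,18c+1]$ has slope between $1.25$ and $1.34$.\newline
(C) Under slow drive, $\gamma(t+1)\to\Phi(\ln(1+r))$ as $c\to\infty$ with $t/c\to r>0$. The constant $\gamma_*$ is therefore optimal.}

Part (A) covers every $\rho$ in Result 2 and every log-concave probability density. It makes no reference to a network. For the evolved network $c=2$, and part (B) combines with \eqref{eq:slopes}: every fit within $2\le T\le37$ has slope between $1.24$ and $1.34$. For comparison, duration distributions were fitted over $2\le T\le30$ in \cite{Carvalho}.

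\medskip
\pf (A) Write $x\rho\,e^{-2x}=e^{-W}$ with $W$ convex, and put
\[
a=\frac{\Sm(t+1)}{t+1}=\E_{t+1}[g]=\frac{\E_t[x]}{\E_t[v]},\qquad\text{so that}\qquad \gamma(t+1)=t+1-\frac{\Sm(t)}a .
\]
Assume first that $W$ is finite and continuously differentiable. The functions $e^{-W}v^t$ and $e^{-W}v^{t+1}/x$ vanish at $0$ and at $\infty$. Integrating their derivatives, with $v'=1-v$, gives
\begin{equation}\label{eq:identities}
\E_t[x(W'+t)]=\Sm(t),\qquad \E_t[v(W'+t)]=t+1-\E_t[\Phi].
\end{equation}
The integrals converge absolutely, since $e^{-W}$ is unimodal and at most $Ce^{-2x}$.

Both $g$ and $W'$ are nondecreasing, so their covariance under $\E_{t+1}$ is nonnegative (Chebyshev's inequality). Since $\E_{t+1}[F]=\E_t[vF]/\E_t[v]$, this says that
\[
\E_t[x(W'+t)]\ge a\,\E_t[v(W'+t)].
\]
Inserting \eqref{eq:identities} gives $\gamma(t+1)\le\E_t[\Phi]$. For general $W$, approximate $W-2x$ by its Moreau envelopes. These are convex, continuously differentiable and have the same lower bound, so dominated convergence applies. Finally $\E_t[\Phi]<\gamma_*$, because $\E_t$ has a density.

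(B) Here $\rho\,e^{-2x}=e^{-cx}/x$. From $1/g=\int_0^1e^{-sx}ds$ and Euler's beta integral,
\begin{equation}\label{eq:w}
\frac t{\Sm(t)}=\int_0^1w_t(s)\,ds,\qquad w_t(s)=\prod_{k=0}^{t-1}\frac{c+k}{c+k+s}.
\end{equation}
It follows that
\begin{equation}\label{eq:gw}
\gamma(t+1)=1+t\;\frac{\int_0^1\frac s{c+t+s}\,w_t(s)\,ds}{\int_0^1w_t(s)\,ds}.
\end{equation}
Put $r=t/c$ and $L=\ln(1+4r/3)$. Since $c\ge2$,
\[
-(\ln w_t)'\le\sum_{k=0}^{t-1}\frac1{c+k}\le\ln\Big(1+\frac t{c-1/2}\Big)\le L .
\]
Thus $w_t(s)e^{Ls}$ is increasing. As $s/(c+t+s)$ is increasing too, replacing $w_t$ by $e^{-Ls}$ lowers \eqref{eq:gw}. Under this decreasing weight on $[0,1]$, we have $\langle s\rangle=1/L-3/(4r)$ and $\langle s^2\rangle/\langle s\rangle\le2/3$. Jensen's inequality gives $\langle s/(c+t+s)\rangle\ge\langle s\rangle/(c+t+2/3)$, and hence
\[
\gamma(t+1)\ge1+\frac{R(r)-3/4}{r+4/3},\qquad R(r)=\frac r{\ln(1+4r/3)}=\frac34\int_0^1\Big(1+\frac{4r}3\Big)^sds .
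\]
The function $R$ is increasing and concave. The inequality $R(r)\ge\frac34+\frac14(r+\frac43)$ therefore needs checking only at the ends of $[3,18]$. There $3/\ln5>1.86>11/6$ and $18/\ln25>5.59>67/12$.

To pass to fitted slopes, put $z=1/(t+1)\le1/7$ and $\gamma=\gamma(t+1)\in[1.25,\gamma_*]$. The log--log slope between $t$ and $t+1$ is $\ln(1-\gamma z)/\ln(1-z)$. It exceeds $\gamma$ by
\[
0\le\frac1{-\ln(1-z)}\int_0^z\frac{\gamma(\gamma-1)\,y\,dy}{(1-y)(1-\gamma y)}\le\frac{\gamma(\gamma-1)\,z}{2(1-z)(1-\gamma z)}<0.04 .
\]
A least-squares slope, with any positive weights, is a convex combination of such slopes.

(C) In this limit $w_t(s)\to(1+r)^{-s}$ uniformly. Then \eqref{eq:gw} tends to
\[
1+\frac r{1+r}\Big(\frac1{\ln(1+r)}-\frac1r\Big)=\Phi(\ln(1+r)).
\]
Choosing $r=e^{x_*}-1$ gives $\gamma_*$. \epf

\subsection*{Long avalanches and avalanche profiles}
Next we examine the other signatures used in \cite{RB}. In this subsection the drive is slow, $B=1$ and $m=1$. The offspring law is fixed and has a finite exponential moment, as in the evolved network. It is convenient to take $\eps=-\ln(1-q)\sim q$ and $X_k=\eps Z_k$. Given the cascade, bin $k$ is then empty with probability exactly $e^{-X_k}$. If it is not empty, its mean count is $(q/\eps)g(X_k)$. We write $\E^x$ for the process started at $X_0=x$, and $\sim$ now means that the ratio tends to one.

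\result{4}{(A) The limit law satisfies
\[
P(T=t)\sim\frac1{\ln2\;t^2\ln t},\qquad P(S\ge s)\sim\frac1{s\ln2},\qquad \Sm(t)\sim t\ln t .
\]
(B) Let $q\to0$ and $t\to\infty$ together, with $Vqt\ln t\to\kappa\in[0,\infty)$. Then the mean recorded size at duration $t$ is still asymptotic to $t\ln t$, and
\[
P_q(T\ge t)\sim\frac{\Psi(\kappa)}{\ln2\;t\ln t},\qquad \Psi(\kappa)=\E\Big[\frac\eta2\coth\frac\eta2\Big],
\]
where $\eta$ is Gaussian with mean $0$ and variance $\kappa$.}

By (A), the plateau near $1.3$ is the visible part of a $T\ln T$ law. The asymptotic exponents of the limit law are $(2,2,1)$ up to logarithms, and they satisfy the relation in \eqref{eq:scaling}. In (B), $\Psi(0)=1$, while $\Psi(\kappa)\sim\sqrt{\kappa/2\pi}$ for large $\kappa$. Up to logarithms, the duration exponent thus moves from $2$ to $3/2$ while the size--duration law stays the same. The value $3/2$ is familiar from thresholded time series \cite{Villegas}.

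\medskip
\pf (A) For $c=2$ we have $w_t(s)\sim\Gamma(2+s)\,t^{-s}$ uniformly on $[0,1]$, so $\int_0^1w_t\sim1/\ln t$. Equations \eqref{eq:w} and \eqref{eq:critical} give the first and third claims.

By \eqref{eq:law}, $S$ is a mixture of variables $S_x$ with weight $e^{-x}v\,dx/(x\ln2)$. Here $S_x$ is the sum of a geometric number, of mean $e^x$, of Poisson counts conditioned to be non-zero. The range $x\le1$ contributes $O(s^{-2})$ to the tail. For $x\ge1$, the variable $S_xe^{-x}/x$ has bounded second moment, and it tends to a unit exponential as $x\to\infty$. Substituting $y=se^{-x}/x$ and using dominated convergence gives $s\ln2\;P(S\ge s)\to\int_0^\infty e^{-y}dy=1$.

(B) Put $\ell=\ln t$. We first need $\nu_\eps$ on windows of unit width near $\ell$. Boundedness of $L_\eps(1)$ gives $\sum_{n\le M}nG(n)\le CM$, that is, $\nu_\eps[0,y]\le Cy$. Let $\varphi$ be smooth with compact support. Let $y\le2\ell$ be such that $\varphi(\cdot-y)$ vanishes on $(-\infty,1]$, and let $H''=\varphi(\cdot-y)$ with $H=0$ on $[0,1]$. The function $H(x)-x\int\varphi$ is bounded and vanishes at $0$, and $\E X_k=\eps$. Telescoping therefore gives, with $x=\eps n$,
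\[
\sum_nG(n)\,\E^x[H(X_1)-H(x)]=\eps\int\varphi .
\]
By Taylor's formula and $\E^x|X_1-x|^p\le C(\eps x)^{p/2}$, the expectation equals $\frac12V\eps x\,\varphi(x-y)$ plus an error. For $x\le4\ell$ the error is $O((\eps x)^{3/2})$. For $x>4\ell$ it is $O(\eps^3/x)$ by the sixth moment, since $H$ is linear above $3\ell$. The errors sum to $O((\eps\ell)^{3/2})=o(\eps)$. Hence $\nu_\eps(\ell+dz)\to(2/V)\,dz$ vaguely, and unit intervals below $2\ell$ have uniformly bounded mass.

The expected number of runs with $T\ge t$ is
\begin{equation}\label{eq:tail}
\int\frac{\nu_\eps(dx)}x\;e^{-x}\,\E^x\prod_{k=1}^t(1-e^{-X_k})+O(q^3).
\end{equation}
For $T=t$ there is an extra factor $e^{-X_{t+1}}$. The term $O(q^3)$ is the run that starts at the seed, whose first three bins must be non-empty. It is negligible in both cases, also when runs of duration $t$ are weighted by $S$.

Put $x=\ell+z$. The martingale $X_k$ has conditional variances $V\eps X_k$, and $t(\eps\ell)^{3/2}\to0$. By the martingale central limit theorem, $(x-X_{\lfloor st\rfloor})_{0\le s\le1}$ converges to a Brownian motion $\beta_s$ of variance $\kappa s$. The product in \eqref{eq:tail} thus converges in law to $\exp(-e^{-z}A)$, where $A=\int_0^1e^{\beta_s}ds$.

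To justify integration over $z$, let $D=\max_{k\le t+1}|X_k-x|$. The offspring cumulant function is $u+O(u^2)$. Iterating it from $u=\pm5\eps$, with $\eps t=O(1/\ell)$, and applying Doob's inequality gives $\E^xe^{5D}\le Ce^{Cx/\ell}$. Moreover,
\[
\prod_{k=1}^t(1-e^{-X_k})\le\exp(-e^{-z-D})\le\min(1,\,6e^{3z+3D}),\qquad te^{-X_{t+1}}\le e^{-z+D}.
\]
For $x\ge1$ we have $\ell/x\le1+|z|$. For $x<1$, we bound the first factor of the product by $X_1$ and apply these estimates from step $1$ on, which gains a factor $Cx$. Now multiply the integrands by $t\ell$ for $T\ge t$, and by $t^2\ell$ for $T=t$. Both are then at most $C(1+|z|)^2e^{-|z|+Cx/\ell}$, even with an additional weight $1+|z|+D$. In view of the bounds on $\nu_\eps$, we may pass to the limit. The two rescaled counts tend to
\[
\frac2V\int e^{-z}\,\E\exp(-e^{-z}A)\,dz=\frac2V\,\E\frac1A
\qquad\text{and}\qquad\frac2V\,\E\frac{e^{\beta_1}}{A^2}>0 .
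\]
Given the cascade, a run of duration $t$ has mean size $(q/\eps)\,t\,(\ell+O(1+|z|+D))$. This proves the claim about sizes. The expected number of all runs tends to $(2/V)\ln2$, so it remains to compute $\E[1/A]$.

We use a known cyclic shift argument \cite{CHY}. Put $\eta=\beta_1$, extend $\beta$ by $\beta_{s+1}=\beta_s+\eta$, and let $A_u=\int_u^{u+1}e^{\beta_s}ds$. For each $u\in[0,1]$, the variable $e^{-\beta_u}A_u$ has the law of $A$. Also $dA_u/du=e^{\beta_u}(e^\eta-1)$ and $A_1=e^\eta A_0$. Hence
\[
\E\frac1A=\E\int_0^1\frac{e^{\beta_u}}{A_u}\,du=\E\frac\eta{e^\eta-1}=\Psi(\kappa),
\]
where the last step uses $\E\eta=0$. \epf

The limit law \eqref{eq:law} is symmetric in the bins, so its mean profile is flat. A shape appears at first order in $q$.

\result{5}{Fix $t\ge2$, and let $\bar y_j$ be the mean count in bin $j$ of recorded avalanches of duration $t$. As $q\to0$,
\[
\bar y_j=\bar y_1+\tfrac12\,qVK_t\,(j-1)(t-j)+o(q),\qquad K_t=\E_t\Big[\frac{x\,g'(x)}{e^x-1}\Big]>0 .
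\]}

Once the value in the first bin is subtracted, the profiles of all durations $t\ge3$ thus collapse onto one inverted parabola, whatever the offspring law.

\medskip
\pf For $1\le j<t$, put
\[
F_\eps(x)=\frac1\eps\,\E^x\Big[e^{-x}\,v(X_1)\cdots v(X_t)\,e^{-X_{t+1}}\big(g(X_{j+1})-g(X_j)\big)\Big].
\]
Summed over runs of duration $t$, the difference $Y_{j+1}-Y_j$ has expectation $q\sum_nG(n)F_\eps(\eps n)+O(q^2)$. The last term comes from the run that starts at the seed.

Let $f_\eps(y)=\E[v(X_{j+1})\cdots v(X_t)e^{-X_{t+1}}\mid X_{j+1}=y]$. By the branching property this is a fixed finite combination of exponentials $e^{-uy}$, whose rates $u$ tend to positive integers. So $f_\eps\to f=v^{t-j}e^{-y}$ with all derivatives. The first three derivatives of $g$ are bounded. Given $X_j=y$, Taylor's formula yields
\[
\E\big[f_\eps(X_{j+1})(g(X_{j+1})-g(y))\big]=V\eps y\,\big(f_\eps'g'+\tfrac12f_\eps g''\big)(y)+O\big((1+y)(\eps y)^{3/2}\big).
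\]
Stopping at second order bounds the absolute value of the left side by $C\eps y(1+y)$. Hence $|F_\eps(x)|\le Cx(1+x)e^{-x}$, and $F_\eps\to Vxe^{-x}v^j(f'g'+fg''/2)$.

Put $\omega=e^{-2x}v^t$. Then \eqref{eq:sum} gives
\[
\sum_nG(n)F_\eps(\eps n)\to2\int_0^\infty\omega\Big[g'\Big(\frac{t-j}{e^x-1}-1\Big)+\frac{g''}2\Big]dx=(t-2j)\int_0^\infty\frac{\omega\,g'}{e^x-1}\,dx .
\]
The last step is an integration by parts with $\omega'/\omega=t/(e^x-1)-2$. The expected number of runs of duration $t$ tends to $(2/V)\int\omega\,dx/x$. Therefore $\bar y_{j+1}-\bar y_j=\frac12qVK_t(t-2j)+o(q)$, and summing over $j$ proves the claim. \epf

\subsection*{Variations in drive and response to external perturbation}
A drug that lowers excitability raises $b$, and background input raises $\theta$. By \eqref{eq:law}, both change the distributions of size and duration. The size--duration exponent is much less sensitive.

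\result{6}{For every $0\le\theta\le1$ and every admissible $b$,
\[
1.2\le\gamma(t+1)<\gamma_*\qquad\text{whenever }\;4c\le t\le60c .
\]}

Under continuous drive, the usual choice of one mean inter-spike interval per bin corresponds to $b=\theta$. For $\theta\le1$ the window then contains $12\le t\le120$.

\medskip
\pf The upper bound is Result 3(A). With $W'=c-\theta/x$, the identities \eqref{eq:identities} become
\[
(c+t)\E_t[x]-\theta=\Sm(t),\qquad(c+t+1)\E_t[v]=t+1-(1-\theta)\E_t[1/g].
\]
The first gives $\gamma(t+1)=t+1-(c+t)\E_t[v]+\theta/a$. We insert the second and use $\E_t[1/g]\ge1/\E_t[g]\ge1/a$. With $t'=t+\theta$, this gives
\[
\gamma(t+1)\ge\frac{t+1+(c+t')/a}{c+t+1}.
\]
The weight that defines $a=\E_{t+1}[g]$ is $g^{\theta-1}e^{-cx}v^{t'}$. Dropping the nonincreasing factor $g^{\theta-1}$ can only raise the mean of $g$. In terms of the digamma function $\psi$, which satisfies $\psi'(y)\le1/(y-\frac12)$, we get
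\[
a\le\frac{c+t'}{t'}\big(\psi(c+t')-\psi(c)\big)\le\frac{c+t'}{t'}\ln\Big(1+\frac{4t'}{3c}\Big).
\]
Thus $(c+t')/a\ge cR(t'/c)\ge cR(r)$, with $r=t/c$ and $R$ as before. For $r\ge4$ we have $R(r)>1$, and so
\[
\gamma(t+1)\ge1+\frac{R(r)-1}{r+3/2}.
\]
By concavity it suffices to check $R(r)\ge1+\frac15(r+\frac32)$ at $r=4$ and $r=60$. There $4/\ln(19/3)>2.16>2.1$ and $60/\ln81>13.6>13.3$. \epf

\subsection*{Summary and Discussion}
The minimal model of \cite{RB} matched two of the three avalanche exponents of cortex, by simulation. We have shown that its end state also yields the third when it is observed as cortex is observed. The recorded avalanches follow the parameter-free law \eqref{eq:critical}. Their local size--duration exponent has a plateau just below $\gamma_*=1.2984\ldots$, to be compared with the measured values $1.3\pm0.05$, $1.28\pm0.03$ and $1.30\pm0.02$. This gives an analytical basis for the simulations of \cite{Carvalho}. It also shows that the band reported in \cite{Morrell} needs no nonlinear neuronal response.

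Two consequences follow for experiments. First, an exponent near $1.3$ does not by itself establish criticality, since the plateau persists for every $b$ and only moves to longer durations. The full law \eqref{eq:law} is a sharper test. Second, a local exponent above $\gamma_*$ is informative. It means that the activity changes appreciably within an avalanche, that counts at a given rate are not Poisson, or that the rate distribution violates the condition of Result 3(A). Wider bins eventually break $qB^2\ll1$, which is consistent with the recovery of $\gamma\approx2$ in \cite{Capek}.

Our results have limits. They concern infinite networks that are not supercritical, and we give no error bounds at a fixed recording fraction. Convergence of the rewiring is proved for the all-or-none rule, and not for the noisy rule of \cite{RB}. The measured duration exponents near $1.7$ \cite{Fontenele,Carvalho} lie inside the crossover of Result 4, but we do not predict them, or the measured size exponents, without a parameter. The profile is known only to first order in $q$, which does not account for the strongly curved profiles of \cite{Friedman}. Extending the calculation to finite $qB^2$ is the natural next step.

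\end{document}
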